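\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Spectral Radii of Non-Hermitian Random Matrices\\ by a Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jiang and Qi found the limit law of the spectral radius of a product of $k$ independent $n\times n$ complex Ginibre matrices. It is Gumbel, an infinite product of normal distribution functions, or log-normal, according as $k/n$ tends to zero, to a positive number, or to infinity. We give a short proof covering all three regimes. A change of measure expresses the distribution function of the spectral radius through a single random variable, and the only probabilistic estimate needed is the Berry--Esseen inequality for its logarithm. No moderate deviation theorem, Edgeworth expansion or Chernoff bound is used. The same argument proves the theorems of Jiang and Qi on the spherical ensemble and on truncations of the circular unitary ensemble.
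\end{abstract}

\section{Introduction}

For the Gaussian Hermitian ensembles, the fluctuations of the top eigenvalue are described by the laws of Tracy and Widom (1994, 1996). The non-Hermitian ensembles of Ginibre (1965) behave differently. Kostlan (1992) noticed that the moduli of the eigenvalues of a complex Ginibre matrix are distributed, as a set, like independent random variables. Rider (2003) deduced that the largest modulus, the spectral radius, has Gumbel fluctuations. Rider and Sinclair (2014) treated real matrices, and Chafa\"{\i} and P\'ech\'e (2014) a class of radial Coulomb gases.

Jiang and Qi (2017) determined the limit laws for three further models: the spherical ensemble, truncations of Haar unitary matrices, and products of Ginibre matrices. Their principal result concerns products, where the limit depends on the number of factors. Qi and Xie (2020) extended it to rectangular factors, and Ma and Meng (2025, 2026) found the exact rates of convergence. The purpose of this paper is to give a simpler proof of that result. The other two theorems take only a few more lines, so we include them.

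Everything rests on the following formula. We write $E[V;A]$ for the expectation of $V$ on the event $A$.

\begin{lemma}\label{key}
Let $w\ge 0$ be a function on $(0,\infty)$ such that $m_j=\int_0^\infty y^{j-1}w(y)\,dy\in(0,\infty)$ for $1\le j\le N$. Suppose $(z_1,\dots,z_N)\in\mathbb C^N$ has density proportional to
\begin{equation}\label{density}
\prod_{1\le j<l\le N}|z_j-z_l|^2\prod_{j=1}^N w(|z_j|^2).
\end{equation}
Put $R=\max_j|z_j|$ and $r_j=m_{j+1}/m_j$, and let $Y$ have density $y^{N-1}w(y)/m_N$. Then, for $u>0$,
\begin{equation}\label{formula}
P(R^2\le u)=\prod_{i=0}^{N-1}(1-q_i),\qquad
q_i=r_{N-1}\cdots r_{N-i}\;E\big[Y^{-i};\,Y>u\big]\in[0,1].
\end{equation}
\end{lemma}

Empty products equal $1$, so $q_0=P(Y>u)$. We set $q_i=0$ for $i\ge N$. The product form in (\ref{formula}) is Kostlan's; see also Hough et al.\ (2009, Theorem 4.7.1). What we exploit is that every factor is written in terms of the same variable $Y$.

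The three theorems follow, all due to Jiang and Qi (2017). Throughout, $\Phi$ and $\phi$ are the standard normal distribution function (cdf) and density, $\Lambda(x)=\exp(-e^{-x})$, and limits are taken as $n\to\infty$. A Ginibre matrix has i.i.d.\ standard complex normal entries.

\subsection{Spherical Ensemble}

If $\mathbf A$ and $\mathbf B$ are independent $n\times n$ Ginibre matrices, the eigenvalues of $\mathbf A^{-1}\mathbf B$ have density (\ref{density}) with
\begin{equation}\label{wsph}
N=n,\qquad w(y)=(1+y)^{-n-1};
\end{equation}
see Krishnapur (2009).

\begin{theorem}\label{sph}
Under (\ref{wsph}), $R/\sqrt n$ converges weakly to the cdf $H(x)=\prod_{j\ge1}H_j(x^{-2})$, $x>0$, where $H_j(t)=e^{-t}\sum_{l=0}^{j-1}t^l/l!$.
\end{theorem}

\subsection{Truncation of Circular Unitary Ensemble}

Let $1\le p<n$. By \.Zyczkowski and Sommers (2000), the eigenvalues of the upper left $p\times p$ block of an $n\times n$ Haar unitary matrix have density (\ref{density}) with
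\begin{equation}\label{wtr}
N=p,\qquad w(y)=(1-y)^{n-p-1}I(0<y<1).
\end{equation}
For $y>3$ define
\[
a(y)=(\log y)^{1/2}-\frac{\log(\sqrt{2\pi}\log y)}{(\log y)^{1/2}},\qquad b(y)=(\log y)^{-1/2}.
\]

\begin{theorem}\label{tr}
Assume (\ref{wtr}), with $h_1<p/n<h_2$ for some constants $h_1,h_2\in(0,1)$. Let $c_n=\big(\frac{p-1}{n-1}\big)^{1/2}$, let $a_n$ and $b_n$ be the values of $a(\cdot)$ and $b(\cdot)$ at $nc_n^2/(1-c_n^2)$, and put
\[
A_n=c_n+\frac12\Big(\frac{1-c_n^2}{n-1}\Big)^{1/2}a_n,\qquad
B_n=\frac12\Big(\frac{1-c_n^2}{n-1}\Big)^{1/2}b_n .
\]
Then $(R-A_n)/B_n$ converges weakly to $\Lambda$.
\end{theorem}

\subsection{Product Ensemble}

By Akemann and Burda (2012), the eigenvalues of a product of $k$ independent $n\times n$ Ginibre matrices have density (\ref{density}) with
\begin{equation}\label{wpr}
N=n,\quad w=w_k,\quad\mbox{where}\quad w_1(y)=e^{-y},\quad w_k(y)=\int_0^\infty w_{k-1}(y/s)\,e^{-s}\,\frac{ds}{s}.
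\end{equation}
Thus $w_k$ is the density of a product of $k$ independent standard exponential variables. Let $\psi=\Gamma'/\Gamma$, and for $0<\alpha<\infty$ let $\Phi_\alpha(x)=\prod_{j\ge0}\Phi(x+j\alpha^{1/2})$.

\begin{theorem}\label{pr}
Assume (\ref{wpr}), where $k=k_n$ is any sequence of positive integers.

\noindent (a) If $k/n\to0$, then $\alpha_n(n^{-k/2}R-1)-\beta_n$ converges weakly to $\Lambda$, where
\[
\alpha_n=2\Big(\frac nk\log\frac nk\Big)^{1/2},\qquad
\beta_n=\log\frac nk-\log\log\frac nk-\frac12\log(2\pi).
\]

\noindent (b) If $k/n\to\alpha\in(0,\infty)$, then $n^{-k/2}R$ converges weakly to the cdf
\[
\Phi_\alpha\Big(\frac12\alpha^{1/2}+2\alpha^{-1/2}\log v\Big),\qquad v>0.
\]

\noindent (c) If $k/n\to\infty$, then $\dfrac{\log R-k\psi(n)/2}{\sqrt{k/n}/2}$ converges weakly to $N(0,1)$.
\end{theorem}

The factor $2$ in $\alpha_n$ is missing from the statement in arXiv:1411.1833. This is a misprint: the factor is present in the limit derived there and is dropped in the final substitution. Without it, the variable in (a) would tend to $-\infty$ in probability.

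\medskip
\noindent\textbf{Strategy of the proofs}. Since $Y^{-i}\le u^{-i}$ on $\{Y>u\}$, formula (\ref{formula}) gives
\begin{equation}\label{dom}
q_i\le \frac{r_{N-1}\cdots r_{N-i}}{u^i}\,q_0,\qquad 0\le i<N.
\end{equation}
This one bound controls all indices in all regimes. Theorem \ref{sph} and parts (b) and (c) of Theorem \ref{pr} then follow from the weak limit of the rescaled $Y$. In the Gumbel cases the bound is asymptotically sharp, so $\sum_iq_i$ is essentially a geometric series and only $q_0$ has to be estimated. If $\delta\to0$ is the scale of the fluctuations of $\log Y$, then $q_0$ is of order $\delta\sqrt{\log(1/\delta)}$. The Berry--Esseen error is $O(\delta)$, which is just small enough.

\medskip
\noindent\textbf{Comments}:

1. Jiang and Qi (2017) prove Theorem \ref{pr} by estimating each of Kostlan's variables separately. They discard the low indices by Chernoff bounds, linearize the logarithms of Gamma variables, bound the maximum of the remainders, apply a moderate deviation theorem uniformly in the remaining indices, and sum the resulting normal tails. Ma and Meng (2025) also use a cut-off, Chernoff bounds, linearization and moderate deviations, together with Edgeworth expansions when $k/n$ does not tend to zero. The proof outlined in Ma and Meng (2026) also uses a cut-off and Edgeworth expansions. These two papers obtain sharp rates, which we do not. Our comparison is with these three works; other extensions are surveyed in Ma and Meng (2026).

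2. The individual tools below are classical. The formula for $q_i$ is an exponential change of measure for $\log Y$, in the manner of Esscher and Cram\'er. Writing the logarithm of a Beta variable as a sum of exponential variables goes back to R\'enyi (1953); for the Gamma analogue see Gordon (1994). The moment formula (\ref{mellin}) and all normalizing constants appear in Jiang and Qi (2017), where a geometric series also arises, as an approximation to a sum of normal tails. Our contribution is the reduction to one variable through (\ref{formula}) and (\ref{dom}), and the observation that the Berry--Esseen inequality then suffices, even for $k=1$.

3. Apart from the three eigenvalue densities, we quote only the Berry--Esseen inequality and textbook facts about $\Gamma$ and $\Phi$.

\medskip
Sections \ref{s1}, \ref{s2} and \ref{s3} contain the proofs of Theorems \ref{sph}, \ref{tr} and \ref{pr}, in that order. The proof of Theorem \ref{pr} uses the preliminary results of the first two of these sections, but not the first two theorems.

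\section{Proofs}

We suppress the dependence on $n$ in most of the notation. The letter $C$ denotes absolute constants, and all variables denoted by $\xi$, with any subscripts, are independent and standard exponential.

\subsection{The Proof of Theorem \ref{sph}}\label{s1}

\noindent\textbf{Proof of Lemma \ref{key}}. The first product in (\ref{density}) is $|\det(z_j^{\,l-1})|^2$. Expand the determinant and its conjugate as sums over permutations, and use
\[
\int_{|z|^2\le u}z^{j-1}\bar z^{\,l-1}w(|z|^2)\,d^2z=\pi I(j=l)\int_0^uy^{j-1}w(y)\,dy .
\]
The integral of (\ref{density}) over $\{R^2\le u\}$ is then $N!\,\pi^N\prod_{j=1}^N\int_0^uy^{j-1}w(y)\,dy$. Dividing by its value at $u=\infty$ gives $P(R^2\le u)=\prod_{i=0}^{N-1}(1-q_i)$, where
\[
q_i=\frac1{m_{N-i}}\int_u^\infty y^{N-i-1}w(y)\,dy=\frac{m_N}{m_{N-i}}\,E\big[Y^{-i};\,Y>u\big].
\]
Finally, $m_N/m_{N-i}=r_{N-1}\cdots r_{N-i}$. \hfill$\blacksquare$

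\medskip
For $s_i,t_i\in[0,1]$ we have $|\prod_i(1-s_i)-\prod_i(1-t_i)|\le\sum_i|s_i-t_i|$. This has two standard consequences.
\begin{itemize}
\item[(A)] If $q_i\to q_i^*$ for each $i$, and for large $n$ the $q_i$ are bounded by a fixed summable sequence, then $\prod_i(1-q_i)\to\prod_i(1-q_i^*)$.
\item[(B)] If $\max_iq_i\to0$ and $\sum_iq_i\to\tau<\infty$, then $\prod_i(1-q_i)\to e^{-\tau}$.
\end{itemize}
For (A), use dominated convergence. For (B), take $s_i=q_i$ and $t_i=1-e^{-q_i}$, so that $|s_i-t_i|\le q_i^2$. The same inequality, with dominated convergence, shows that $H$ and $\Phi_\alpha$ are continuous and tend to $1$ at $+\infty$. Each is at most its first factor, so both are proper cdfs.

\medskip
\noindent\textbf{Proof of Theorem \ref{sph}}. Here $m_j$ is the Beta integral $B(j,n+1-j)$, so $r_{n-l}=(n-l)/l$. Also $P(Y\le y)=(1+1/y)^{-n}$, so $T=n/Y$ converges weakly to a standard exponential variable. Fix $x>0$ and take $u=nx^2$. For each $i$, the function $t^iI(t<x^{-2})$ is bounded on $[0,\infty)$ and has only one discontinuity. Hence
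\[
q_i=\frac1{i!}\prod_{l=1}^i\Big(1-\frac ln\Big)\,E\big[T^i;\,T<x^{-2}\big]
\longrightarrow\frac1{i!}\int_0^{x^{-2}}t^ie^{-t}\,dt=1-H_{i+1}(x^{-2}).
\]
Since $q_i\le x^{-2i}/i!$, the theorem follows from (A). \hfill$\blacksquare$

\subsection{The Proof of Theorem \ref{tr}}\label{s2}

The Berry--Esseen inequality (Petrov, 1975, Chapter V) states that, for finitely many independent centered variables $\eta_l$ with total variance $\sigma^2>0$,
\[
\sup_x\Big|P\Big(\sum_l\eta_l\le\sigma x\Big)-\Phi(x)\Big|\le C\sigma^{-3}\sum_lE|\eta_l|^3 .
\]
We use it in the following form.

\begin{lemma}\label{be}
Let $W=\mu+\sum_l\lambda_l(1-\xi_l)$ be a finite or infinite sum, where $\mu\in\mathbb R$, $0\le\lambda_l\le\lambda$ and $\sigma^2=\sum_l\lambda_l^2\in(0,\infty)$. Then, for every $\delta>0$,
\[
\sup_x|P(W\le\delta x)-\Phi(x)|\le C\,\frac{\lambda+|\mu|+|\delta-\sigma|}{\sigma}.
\]
\end{lemma}

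\noindent\textbf{Proof.} Since $\sum_l\lambda_l^3\le\lambda\sigma^2$, the cdf of $(W-\mu)/\sigma$ is uniformly within $C\lambda/\sigma$ of $\Phi$. For an infinite sum, this follows by passing to the limit along the partial sums, which converge in $L^2$. It remains to compare $\Phi((\delta x-\mu)/\sigma)$ with $\Phi(x)$. For this use $|\Phi(x+h)-\Phi(x)|\le|h|$ and $|\Phi(cx)-\Phi(x)|\le C|c-1|$ for $c>0$. The last bound is trivial if $c<1/2$, and otherwise follows from the boundedness of $x\phi(x)$. \hfill$\blacksquare$

\medskip
The next proposition gives both Gumbel limits.

\begin{prop}\label{gumbel}
Consider a sequence of ensembles as in Lemma \ref{key}. Let $\rho=\rho_n$ and $\delta=\delta_n$ be positive, with $\delta\to0$, and put $X=\delta^{-1}\log(Y/\rho^2)$. Suppose there is a constant $K$ such that, for all large $n$,
\begin{itemize}
\item[(i)] $\sup_x|P(X\le x)-\Phi(x)|\le K\delta$;
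\item[(ii)] $r_j\le\rho^2$ for $1\le j<N$;
\item[(iii)] $N>1/\delta$, and $r_{N-l}\ge\rho^2e^{-K\delta}$ for $1\le l\le1/\delta$.
\end{itemize}
Let $a=a(\delta^{-2})$ and $b=b(\delta^{-2})$. Then, whenever $y_n\to y\in\mathbb R$,
\[
P\Big(R\le\rho\Big[1+\frac\delta2(a+by_n)\Big]\Big)\to\Lambda(y).
\]
\end{prop}

\noindent\textbf{Proof.} Let $t=\log\delta^{-2}$, and define $x$ by $e^{\delta x/2}=1+\frac\delta2(a+by_n)$. The event in question is $\{R^2\le u\}$ with $u=\rho^2e^{\delta x}$. As $x=a+by_n+O(\delta t)$, we have
\[
x\sim\sqrt t\to\infty,\qquad \delta x\to0,\qquad \frac{x^2}2=\frac t2-\log(\sqrt{2\pi}\,t)+y+o(1).
\]
Therefore $1-\Phi(x)\sim\phi(x)/x\sim\delta xe^{-y}$, while $1-\Phi(x+1)=o(1-\Phi(x))$. Because $x\to\infty$, the error in (i) is $o(\delta x)$. Hence
\begin{equation}\label{tail}
P(X>x)\sim P(x<X\le x+1)\sim\delta x\,e^{-y}.
\end{equation}
Formula (\ref{formula}) now reads
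\[
q_i=\prod_{l=1}^i\frac{r_{N-l}}{\rho^2}\cdot E\big[e^{-i\delta X};\,X>x\big].
\]
By (ii), $q_i\le e^{-i\delta x}P(X>x)$ for all $i$. So $\max_iq_i\to0$ and
\[
\sum_iq_i\le\frac{P(X>x)}{1-e^{-\delta x}}\to e^{-y}.
\]
For the lower bound put $x'=x+1+K$. By (iii), $q_i\ge e^{-i\delta x'}P(x<X\le x+1)$ for $0\le i\le1/\delta$. Since $\sum_{0\le i\le1/\delta}e^{-i\delta x'}\ge\int_0^{1/\delta}e^{-s\delta x'}ds$, we get
\[
\sum_iq_i\ge\frac{1-e^{-x'}}{\delta x'}\,P(x<X\le x+1)\to e^{-y}.
\]
Both limits use (\ref{tail}). Now apply (B). \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{tr}}. Here $m_j=B(j,n-p)$, so $r_j=j/(j+n-p)$. Take
\[
\rho^2=c_n^2=r_{p-1},\qquad \delta^2=\frac{1-c_n^2}{nc_n^2}=\frac1p-\frac1n+O(n^{-2}).
\]
Then $\delta$ is of exact order $n^{-1/2}$. Condition (ii) holds because $r_j$ is increasing. Condition (iii) holds because $1/\delta=o(p)$ and $r_{p-l}/\rho^2\ge(p-l)/(p-1)=1-O(\delta)$ uniformly for $1\le l\le1/\delta$.

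For purely imaginary $s$,
\[
EY^s=\frac{B(p+s,n-p)}{B(p,n-p)}=\prod_{l=p}^{n-1}\frac1{1+s/l},
\qquad\mbox{so}\qquad \log Y\eqd-\sum_{l=p}^{n-1}\frac{\xi_l}l .
\]
Lemma \ref{be} therefore applies to $\log(Y/\rho^2)$, with
\[
\lambda=\frac1p,\qquad\mu=\log\frac{n-1}{p-1}-\sum_{l=p}^{n-1}\frac1l=O(n^{-1}),\qquad
\sigma^2=\sum_{l=p}^{n-1}\frac1{l^2}=\delta^2+O(n^{-2}).
\]
The resulting error is $O(n^{-1/2})$, which is (i). Finally,
\[
A_n+B_ny=\rho\Big[1+\frac\delta2\Big(\frac n{n-1}\Big)^{1/2}(a_n+b_ny)\Big]=\rho\Big[1+\frac\delta2(a_n+b_ny_n)\Big],
\]
where $y_n=y+O(n^{-1}\log n)$. Proposition \ref{gumbel} completes the proof. \hfill$\blacksquare$

\subsection{The Proof of Theorem \ref{pr}}\label{s3}

Since $w_k$ is the density of $\xi_1\cdots\xi_k$, we have $\int_0^\infty y^{s-1}w_k(y)\,dy=\Gamma(s)^k$ for $\mathrm{Re}\,s>0$. Consequently,
\begin{equation}\label{mellin}
r_j=j^k,\qquad EY^s=\Big(\frac{\Gamma(n+s)}{\Gamma(n)}\Big)^k\quad(\mathrm{Re}\,s>-n).
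\end{equation}
Put
\[
\delta=\Big(\frac kn\Big)^{1/2},\qquad Z=\frac{\log Y-k\psi(n)}{\delta}.
\]

\begin{lemma}\label{clt}
For all $n,k\ge1$, we have $\sup_x|P(Z\le x)-\Phi(x)|\le Cn^{-1/2}$.
\end{lemma}

\noindent\textbf{Proof.} Recall the Weierstrass product $\Gamma(1+s)=e^{-\gamma s}\prod_{l\ge1}e^{s/l}(1+s/l)^{-1}$ and the identity $\psi(n)=-\gamma+\sum_{l<n}1/l$, where $\gamma$ is Euler's constant. For purely imaginary $s$ they give
\[
\frac{\Gamma(n+s)}{\Gamma(n)}=\Gamma(1+s)\prod_{l<n}\Big(1+\frac sl\Big)=e^{s\psi(n)}\prod_{l\ge n}\frac{e^{s/l}}{1+s/l}.
\]
The $l$th factor on the right is $Ee^{s(1-\xi)/l}$. So, by (\ref{mellin}),
\[
\log Y-k\psi(n)\eqd\sum_{j=1}^k\sum_{l\ge n}\frac{1-\xi_{j,l}}{l}.
\]
Apply Lemma \ref{be} with $\mu=0$, $\lambda=1/n$ and $\sigma^2=k\sum_{l\ge n}l^{-2}$. As $\delta^2\le\sigma^2\le\delta^2(1+1/n)$, the error is at most $C\big((nk)^{-1/2}+n^{-1}\big)$. \hfill$\blacksquare$

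\medskip
\noindent\textbf{Proof of Theorem \ref{pr}}. The expansion $\psi(n)=\log n-\frac1{2n}+O(n^{-2})$ gives
\begin{equation}\label{shift}
\log\frac{Y}{n^k}=\delta Z+k(\psi(n)-\log n)=\delta Z-\delta^2\Big(\frac12+O(n^{-1})\Big),
\end{equation}
where the $O$-term is not random.

\medskip
{\it Case (a): $\delta\to0$}. We check the conditions of Proposition \ref{gumbel} with $\rho^2=n^k$. By (\ref{shift}), $X$ differs from $Z$ by a constant of size $O(\delta)$. Since $n^{-1/2}\le\delta$, Lemma \ref{clt} gives (i). Condition (ii) is clear from $r_j=j^k$. For $n\ge4$ and $1\le l\le1/\delta$ we have $l\le1/\delta\le\sqrt n\le n/2$, so
\[
\frac{r_{n-l}}{\rho^2}=\Big(1-\frac ln\Big)^k\ge e^{-2l\delta^2}\ge e^{-2\delta},
\]
which is (iii). The proposition gives (a), because $2/(\delta b)=\alpha_n$ and $a/b=\beta_n$.

\medskip
{\it Case (b): $\delta^2\to\alpha$}. By Lemma \ref{clt} and (\ref{shift}), $T=Y/n^k$ converges weakly to $\exp(\sqrt\alpha\,G-\alpha/2)$, where $G$ is standard normal. Fix $v>0$, take $u=n^kv^2$, and put $x=\frac12\alpha^{1/2}+2\alpha^{-1/2}\log v$. For each $i$, the function $t^{-i}I(t>v^2)$ is bounded and has only one discontinuity. Hence
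\begin{align*}
q_i&=\prod_{l=1}^i\Big(1-\frac ln\Big)^k\,E\big[T^{-i};\,T>v^2\big]\\
&\longrightarrow e^{-\alpha i(i+1)/2}\int_x^\infty e^{-i\sqrt\alpha\,g+i\alpha/2}\phi(g)\,dg
=\int_x^\infty\phi(g+i\sqrt\alpha)\,dg=1-\Phi(x+i\sqrt\alpha).
\end{align*}
Moreover, the first line and $1-l/n\le e^{-l/n}$ show that $q_i\le e^{-\alpha i^2/4}v^{-2i}$ for all $i$, as soon as $\delta^2\ge\alpha/2$. By (A), $P(R\le n^{k/2}v)\to\Phi_\alpha(x)$.

\medskip
{\it Case (c): $\delta\to\infty$}. Fix $x\in\mathbb R$ and take $u=\exp(k\psi(n)+\delta x)$. By Lemma \ref{clt}, $q_0=P(Z>x)\to1-\Phi(x)$. By (\ref{dom}), $q_i\le\theta^i$ with $\theta=(n-1)^k/u$, and
\[
\log\theta=k\big(\log(n-1)-\psi(n)\big)-\delta x=-\delta^2\Big(\frac12+O(n^{-1})\Big)-\delta x\to-\infty .
\]
So (A) applies with $q_i^*=0$ for $i\ge1$, and $P(2\log R\le k\psi(n)+\delta x)\to\Phi(x)$. \hfill$\blacksquare$

\end{document}
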